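# A short proof that the additively idempotent semiring $TR_6$ generates a limit variety and is not strongly nonfinitely based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Ren and Gao proved that the six-element additively idempotent semiring $TR_6$ generates a limit subvariety of the max-plus variety and is not strongly nonfinitely based. We give a short, self-contained proof. One argument with two cases yields both the equational basis and the subvariety lattice, and semirings built from odd cycles rule out a finite basis. The same method recovers the nine subvarieties of $\mathsf V(SR_6,TR_6)$.

## 1. Introduction

A *variety* is the class of all models of some set of identities, and it is *finitely based* if that set can be chosen finite. A *limit variety* is a minimal nonfinitely based variety. An algebra $S$ is finitely based when the variety $\mathsf V(S)$ that it generates is. A finite algebra is *strongly nonfinitely based* if it lies in $\mathsf V(F)$ for no finite, finitely based algebra $F$.

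An *additively idempotent semiring* (*ai-semiring*) is a semilattice $(S,+)$ with an associative multiplication that distributes over $+$ on both sides. Addition is the join for the order in which $a\le b$ means $a+b=b$. A standard example is the max-plus algebra $\mathbf N=(\{0,1,2,\dots\},\max,+)$.

Explicit limit varieties of ai-semirings were first found by Ren et al. [6], who asked for one inside $\mathsf V(\mathbf N)$. Lyu et al. [4] showed that a six-element ai-semiring $SR_6$ generates a limit variety, and Shao et al. [7] answered the question with its relative $TR_6$. Both algebras have universe $\{1,\dots,6\}$. In both, $ab=3$ if $a$ and $b$ are adjacent in the path
$$2 - 6 - 5 - 4,$$
and $ab=1$ otherwise. Their orders are generated by
$$TR_6:\quad 5<2<3,\ \ 6<4<3,\ \ 3<1;\qquad\qquad SR_6:\quad 5<2<1,\ \ 6<4<1,\ \ 3<1.$$
Using the names in [7], we denote the subalgebras $\{1,3\}$ and $\{1,3,5,6\}$ of $TR_6$ by $T_2$ and $S_{(4,369)}$, and the trivial variety by $\mathbf T$.

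Let $\Sigma$ consist of the following identities, where $\mathbf u\preceq\mathbf v$ abbreviates $\mathbf u+\mathbf v\approx\mathbf v$:
$$x\preceq y^2,\qquad x^2\approx x_1x_2x_3,\tag{1}$$
$$\sigma_n:\quad x\preceq x_1x_2+x_2x_3+\cdots+x_{2n}x_{2n+1}+x_{2n+1}x_1\qquad(n\ge1).$$
Our purpose is to reprove the following theorem.

**Theorem 1.1** (Shao, Ren and Gao [7]).

1. *$\mathsf V(TR_6)$ is the variety of commutative ai-semirings defined by $\Sigma$ and $x\preceq xy$.*
2. *$TR_6$ is nonfinitely based.*
3. *The subvarieties of $\mathsf V(TR_6)$ are $\mathbf T\subsetneq\mathsf V(T_2)\subsetneq\mathsf V(S_{(4,369)})\subsetneq\mathsf V(TR_6)$, and $\mathsf V(TR_6)$ is a limit variety.*
4. *$TR_6$ is not strongly nonfinitely based.*
5. *$TR_6\in\mathsf V(\mathbf N)$.*

The proof in [7] first describes the inequalities of $TR_6$, and obtains part 2 by induction along equational derivations. Parts 3 and 4 rest on the classification of minimal varieties, on published bases for three small semirings, and on a congruence of an algebra with up to 86 elements, whose verification is omitted. Shao and Yue [8] later proved a more general finite basis theorem that covers the proper subvarieties, taking the description of inequalities and part 2 from [7]. We need none of these ingredients. Our only outside tools are Birkhoff's theorem, equational compactness [1], and the fact that a graph without odd cycles is bipartite.

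Several ideas below have earlier sources. Folding a bipartite graph onto an edge or a four-vertex path occurs in [4, Proposition 4.5], [7, Propositions 3.4 and 6.6] and [8, Theorem 3.1]. The closest precedent is the work of Wang et al. [9, Section 6]. After determining the identities of another semiring with the same multiplication, they use foldings to replace each inequality by equivalent ones from a list. Our simplification is to make such a replacement at the outset, in the variety defined by the *proposed* basis. The completeness of the basis, the lattice, and the generators of the subvarieties then follow together.

Countermodels built from hypergraphs without short cycles were used by Jackson et al. [3], and a general passage from graph-like structures to limit varieties appears in [10]. We were also guided by the quasivariety of bipartite graphs, which is generated by the four-vertex path; see [2, 5].

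Section 2 fixes notation. Section 3 proves parts 1 and 2 of Theorem 1.1, Section 4 proves part 3, and Section 5 proves parts 4 and 5. Section 6, which is not needed for Theorem 1.1, treats $\mathsf V(SR_6,TR_6)$.

## 2. Preliminaries

From now on all ai-semirings have commutative multiplication. A *word* is a nonempty commutative product of variables, and a *term* is a finite nonempty set of words, written as a sum. We write $\ell(\mathbf q)$ for the length of a word $\mathbf q$ and $c(\mathbf u)$ for the set of variables of a term $\mathbf u$.

An *inequality* is an identity $\mathbf q\preceq\mathbf u$ with $\mathbf q$ a word and $\mathbf u$ a term. An identity holds exactly when each word on either side lies below the other side. Hence every variety is defined by inequalities.

The graph $\mathbb G_{\mathbf u}$ has vertex set $c(\mathbf u)$ and an edge between $x$ and $y$ whenever $xy\in\mathbf u$. It may have loops and isolated vertices. We call $\mathbf u$ *bipartite* if its words have length at most two and $\mathbb G_{\mathbf u}$ is bipartite, so in particular loopless.

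By (1), a model of $\Sigma$ has a greatest element $\infty$, equal to every square and to every product of three or more elements. In particular, $a\infty=\infty$ for all $a$. A term that is not bipartite contains a word of length at least three, a square, or the edges of an odd cycle. Therefore:

> In a model of $\Sigma$, every term that is not bipartite has the constant value $\infty$.

Both $TR_6$ and $SR_6$ satisfy $\Sigma$, with $\infty=1$. The identities (1) are clear from the multiplication. If the right side of $\sigma_n$ had a value other than $1$, the values of its variables would form an odd closed walk in the path $2-6-5-4$, which is impossible.

We shall use three more inequalities:
$$\alpha:\ x\preceq xy,\qquad\quad \gamma:\ x^2\preceq xy,\qquad\quad \delta:\ x_1x_4\preceq x_1x_2+x_2x_3+x_3x_4 .$$
Applying $\delta$ to $x_1,x_{2n},x_{2n+1},x_{2n+2}$, we see by induction that $\delta$ implies
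$$x_1x_{2n+2}\preceq x_1x_2+x_2x_3+\cdots+x_{2n+1}x_{2n+2}\qquad(n\ge1).\tag{2}$$

## 3. The equational basis and the nonfinite basedness of $TR_6$

Let $\mathcal V_3$ be the variety defined by $\Sigma$ and $\alpha$. Let $\mathcal V_2$ and $\mathcal V_1$ be its subvarieties defined by $\delta$ and $\gamma$, respectively, and put $\mathcal V_0=\mathbf T$. Since $\gamma$ says that all products equal $\infty$,
$$\mathcal V_0\subseteq\mathcal V_1\subseteq\mathcal V_2\subseteq\mathcal V_3 .$$
The next proposition is the main step.

**Proposition 3.1.** *Every subvariety of $\mathcal V_3$ is one of $\mathcal V_0,\mathcal V_1,\mathcal V_2,\mathcal V_3$.*

*Proof.* A finite chain is closed under intersections, so it suffices to consider the subvariety defined by one inequality $\mathbf q\preceq\mathbf u$. This subvariety is $\mathcal V_3$ if $\mathbf u$ is not bipartite, if $\mathbf q\in\mathbf u$, or, by $\alpha$, if $\mathbf q$ is a variable of $\mathbf u$. Assume that none of these holds.

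Let $(A,B)$ be a bipartition of $\mathbb G_{\mathbf u}$. Let $S\in\mathcal V_3$ satisfy $\mathbf q\preceq\mathbf u$, and let $a,b,c,d\in S$ be arbitrary.

**Case 1.** $\mathbf q=xy$, where $x$ and $y$ are joined in $\mathbb G_{\mathbf u}$ by a path of odd length. We may suppose that $x\in A$ and $y\in B$. Assign
$$x\mapsto a,\qquad B\setminus\{y\}\mapsto b,\qquad A\setminus\{x\}\mapsto c,\qquad y\mapsto d .$$
As $xy\notin\mathbf u$, every word of $\mathbf u$ takes one of the values $a,b,c,d,ab,bc,cd$. Using $\alpha$, we obtain $ad\le ab+bc+cd$, so $S$ satisfies $\delta$. Conversely, $\delta$ implies $\mathbf q\preceq\mathbf u$ by (2). The subvariety is therefore $\mathcal V_2$.

**Case 2.** Case 1 does not apply. Assign
$$A\mapsto a,\qquad B\mapsto b,\qquad\text{all other variables}\mapsto\infty .$$
We can choose $(A,B)$ so that $\mathbf q$ takes the value $\infty$. Any choice works if $\ell(\mathbf q)\ge3$ or $c(\mathbf q)\nsubseteq c(\mathbf u)$. Otherwise $\mathbf q=xy$ for vertices $x,y$, possibly equal, that are joined by no odd path. If they lie in different parts, then they lie in different components, and we interchange the parts in the component of $y$. Now $x$ and $y$ lie in the same part, so the value of $\mathbf q$ is a square.

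If $\mathbb G_{\mathbf u}$ has an edge, then $\mathbf u$ takes the value $ab$ by $\alpha$. Hence $ab=\infty$, and $S$ satisfies $\gamma$. Conversely, $\gamma$ gives $\mathbf u$ the constant value $\infty$. The subvariety is $\mathcal V_1$.

If $\mathbb G_{\mathbf u}$ has no edge, take $b=a$. Then $\mathbf u$ takes the value $a$, so $a=\infty$. The subvariety is $\mathcal V_0$. ∎

**Corollary 3.2.** $\mathsf V(TR_6)=\mathcal V_3$.

*Proof.* The algebra $TR_6$ satisfies $\Sigma$, and it satisfies $\alpha$ because $2,4,5,6\le3$. It fails $\delta$, since $2\cdot4=1$ while $2\cdot6+6\cdot5+5\cdot4=3$. Thus $TR_6\in\mathcal V_3\setminus\mathcal V_2$, and Proposition 3.1 applies. ∎

**Proposition 3.3.** *$TR_6$ has no finite equational basis.*

*Proof.* Let $n\ge1$ and let $\mathbb C$ be a cycle of length $2n+1$. Let $M_n$ consist of the nonempty sets of vertices of $\mathbb C$, ordered by inclusion, and two further elements $e<\infty$ placed above them. Addition is the join. Put $ab=e$ if $a$ and $b$ are vertex sets and every vertex in $a$ is adjacent to every vertex in $b$. Put $ab=\infty$ in all other cases.

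This multiplication is commutative. It is associative because every product of three elements is $\infty$. Since products take only the values $e<\infty$, distributivity says that $a(b+c)=e$ if and only if $ab=ac=e$. This is true because $b+c$ is a vertex set exactly when $b$ and $c$ are, and then $b+c=b\cup c$. So $M_n$ is an ai-semiring. It satisfies (1), as $\mathbb C$ has no loops, and it satisfies $\alpha$, as vertex sets lie below $e$.

Suppose that $\sigma_k$ fails in $M_n$. Then all the products on its right side equal $e$ under some assignment. Choosing one vertex from the value of each $x_i$ gives a closed walk of length $2k+1$ in $\mathbb C$. An odd closed walk contains an odd cycle, so $k\ge n$. On the other hand, $\sigma_n$ does fail: send $x$ to $\infty$ and the $x_i$ to the successive singletons around $\mathbb C$.

Thus any finite subset of $\Sigma\cup\{\alpha\}$ holds in $M_n$ for large $n$, although $M_n\notin\mathcal V_3$. By compactness, $\mathcal V_3$ is nonfinitely based. ∎

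## 4. The subvariety lattice of $\mathsf V(TR_6)$

It remains to name the proper subvarieties and to read off their bases.

**Theorem 4.1.** *The varieties $\mathcal V_0,\dots,\mathcal V_3$ are distinct, with $\mathcal V_1=\mathsf V(T_2)$ and $\mathcal V_2=\mathsf V(S_{(4,369)})$. Moreover, $\mathsf V(TR_6)$ is a limit variety.*

*Proof.* All products in $T_2$ equal $1$, so $T_2\in\mathcal V_1\setminus\mathcal V_0$. In $S_{(4,369)}$, if $ab+bc+cd\ne1$, then $a,b,c,d$ alternate between $5$ and $6$, and so $ad=3=ab$. Thus $\delta$ holds there, while $\gamma$ fails since $5\cdot6\neq1$. Hence $S_{(4,369)}\in\mathcal V_2\setminus\mathcal V_1$. We have already seen that $TR_6\in\mathcal V_3\setminus\mathcal V_2$, so Proposition 3.1 gives the first assertion.

Setting $x_{2n+2}=x_1$ in (2) shows that (1) and $\delta$ imply every $\sigma_n$. Therefore $\mathcal V_2$ is defined by (1), $\alpha$ and $\delta$, and $\mathcal V_1$ by these together with $\gamma$. Also, $\mathcal V_0$ is defined by $x\approx y$. Every proper subvariety of $\mathsf V(TR_6)$ is thus finitely based, and Proposition 3.3 finishes the proof. ∎

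## 5. Two varieties containing $TR_6$

Let $\mathcal U$ be the variety defined by the single inequality $x\preceq x_1x_2x_3$. It contains $TR_6$ and $SR_6$.

**Proposition 5.1.** *The variety $\mathcal U$ is generated by a finite algebra. Hence none of its finite members is strongly nonfinitely based.*

*Proof.* In the ai-semiring of terms in three variables $r,s,t$, consider the terms containing a word of length at least three. This set is closed under adding and multiplying by arbitrary terms. Collapsing it to one element gives a finite quotient $F\in\mathcal U$.

Suppose that $\mathbf q\preceq\mathbf u$ fails in $\mathcal U$. Then $\mathbf q\notin\mathbf u$, and all words of $\mathbf u$ have length at most two. If $\ell(\mathbf q)\ge3$, send every variable to $t$. Otherwise send $c(\mathbf q)$ injectively into $\{r,s\}$ and all other variables to $t$. In either case the image of $\mathbf u$ consists of words of length at most two, none of which is the image of $\mathbf q$. So the inequality fails in $F$, and $\mathcal U=\mathsf V(F)$. ∎

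**Proposition 5.2.** $TR_6\in\mathsf V(\mathbf N)$.

*Proof.* Suppose that $\mathbf q\preceq\mathbf u$ fails in $TR_6$. Then $\mathbf u$ is bipartite and, by $\alpha$, the word $\mathbf q$ neither equals nor divides a word of $\mathbf u$. In $\mathbf N$, assign the number $1$ to the variables of $\mathbf q$ and $0$ to all others. Then $\mathbf q$ takes the value $\ell(\mathbf q)$. A word $\mathbf w\in\mathbf u$ has no repeated variable, so it takes the value $|c(\mathbf w)\cap c(\mathbf q)|$. This is less than $\ell(\mathbf q)$, since otherwise $\mathbf q$ would equal or divide $\mathbf w$. Hence the inequality fails in $\mathbf N$. ∎

The proof of Theorem 1.1 is now complete.

## 6. The subvariety lattice of $\mathsf V(SR_6,TR_6)$

In this section we adapt Proposition 3.1 to recover [7, Theorem 6.10]. Let $\mathcal W$ be the variety defined by $\Sigma$ and
$$z\preceq x+xy+zt.\tag{3}$$
We need two further inequalities:
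$$\beta:\ x^2\preceq x+xy,\qquad\quad \tau:\ x_1x_4\preceq x_1+x_1x_2+x_2x_3+x_3x_4 .$$

**Proposition 6.1.** *Within $\mathcal W$, every inequality holds identically, defines $\mathbf T$, or is equivalent to one of $\alpha,\beta,\gamma,\delta,\tau$.*

*Proof.* Consider $\mathbf q\preceq\mathbf u$. We may assume that $\mathbf u$ is bipartite and $\mathbf q\notin\mathbf u$. If $\mathbb G_{\mathbf u}$ has no edge, we obtain $\mathbf T$ as in Proposition 3.1, so assume that it has one.

Besides Cases 1 and 2 of that proof, there is now a Case 0, in which $\mathbf q$ is a variable of $\mathbf u$. This variable lies on an edge, as $\mathbf q\notin\mathbf u$. Adapting the terminology of [9], call $\mathbf u$ *marked* if it contains both $x$ and $xy$ for some variables $x,y$. We claim that $\mathbf q\preceq\mathbf u$ is equivalent to the corresponding entry below.

| | Case 0 | Case 1 | Case 2 |
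|---|---|---|---|
| $\mathbf u$ unmarked | $\alpha$ | $\delta$ | $\gamma$ |
| $\mathbf u$ marked | $x\preceq x$ | $\tau$ | $\beta$ |

Suppose that $\mathbf u$ is unmarked, so that its words of length one are exactly the isolated vertices. Each entry implies $\mathbf q\preceq\mathbf u$ as before. For the converse, use the earlier assignments in Cases 1 and 2. In Case 0, send the part containing $\mathbf q$ to $a$ and the other part to $b$. In all three cases, change the value of each isolated vertex to $ab$.

In Cases 0, 1 and 2 respectively, $\mathbf u$ is now at most $ab$, $ab+bc+cd$ and $ab$, while $\mathbf q$ takes the values $a$, $ad$ and $\infty$. Indeed, $\mathbf q$ can involve an isolated vertex only in Case 2. Then $\ell(\mathbf q)\ge2$, so its value is a product of at least three elements. This proves the first row.

Suppose that $\mathbf u$ is marked. By (3), $z\preceq\mathbf u$ holds for every $z\in c(\mathbf u)$, which settles Case 0. The induction proving (2) shows that $\tau$ implies (2) with $x_1$ added to the right side. So $\tau$ implies $\mathbf q\preceq\mathbf u$ in Case 1. In Case 2, $\beta$ gives $\mathbf u$ the constant value $\infty$. Conversely, the unchanged assignments of Cases 1 and 2 give
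$$ad\le a+b+c+d+ab+bc+cd\qquad\text{and}\qquad\infty\le a+b+ab .$$
By (3), the summands $b,c,d$ can be deleted, leaving $\tau$ and $\beta$. ∎

Let $S_c(ab)$ denote the subalgebra $\{1,3,5,6\}$ of $SR_6$.

**Theorem 6.2** (Shao, Ren and Gao [7]). *We have $\mathcal W=\mathsf V(SR_6,TR_6)$. Its subvarieties are $\mathbf T$ and the eight varieties below, which are ordered by reverse inclusion of the lists in the middle column.*

| Variety | Those of $\alpha,\beta,\delta,\tau$ that hold | Finitely based |
|---|---|---|
| $\mathsf V(T_2)$ | $\alpha,\beta,\delta,\tau$ | yes |
| $\mathsf V(S_{(4,369)})$ | $\alpha,\delta,\tau$ | yes |
| $\mathsf V(TR_6)$ | $\alpha$ | no |
| $\mathsf V(S_c(ab))$ | $\beta,\delta,\tau$ | yes |
| $\mathsf V(SR_6)$ | $\beta,\tau$ | no |
| $\mathsf V(S_c(ab),S_{(4,369)})$ | $\delta,\tau$ | yes |
| $\mathsf V(SR_6,S_{(4,369)})$ | $\tau$ | no |
| $\mathsf V(SR_6,TR_6)$ | none | no |

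*Proof.* Modulo $\Sigma$, each of $\alpha,\beta$ implies (3), and each of $\beta,\delta$ implies $\tau$. Under $\alpha$, the inequalities $\beta$ and $\tau$ become $\gamma$ and $\delta$, so Theorem 4.1 gives the first three lists.

The algebra $SR_6$ satisfies $\beta$, because $a+3=1$ for $a\ne3$. Its subalgebra $S_c(ab)$ fails $\alpha$, because $5\nleq3$. Each side of $\delta$ is evaluated in $SR_6$ exactly as in $TR_6$, so $\delta$ holds in $S_c(ab)$ and fails in $SR_6$. This gives the next two lists, and the last three follow by intersection. All eight varieties lie in $\mathcal W$.

Since $\gamma$ is equivalent to the conjunction of $\alpha$ and $\beta$, Proposition 6.1 shows that each nontrivial subvariety of $\mathcal W$ is defined within $\mathcal W$ by its list. Those satisfying $\alpha$ are the first three, by Proposition 3.1. A list without $\alpha$ must contain $\tau$ if it contains $\beta$ or $\delta$, so it is one of the last five. The table is therefore complete, and its last row is $\mathcal W$.

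The varieties satisfying $\delta$ are finitely based, since (1) and $\delta$ imply every $\sigma_n$. Proposition 3.3 covers $\mathsf V(TR_6)$. For the remaining three, change the order of $M_n$ by making $e$ incomparable with the vertex sets. The proof of Proposition 3.3 still gives an ai-semiring that satisfies (1) and $\sigma_k$ for $k<n$, and fails $\sigma_n$. In place of $\alpha$ it satisfies $\beta$, and hence (3) and $\tau$. Compactness applies as before. ∎

## 7. Conclusion

The basis and the subvariety lattice of $\mathsf V(TR_6)$ both come from one fact: modulo $\Sigma$ and $\alpha$, there are only four inequalities up to equivalence.

The failure of strong nonfinite basedness needs only commutativity and the fact that every product of three elements is the greatest element. Proposition 5.1 therefore also applies to $SR_6\times TR_6$ and to the four other ai-semirings with the multiplication of $TR_6$. Wang et al. [9] proved those four nonfinitely based and left open whether they are strongly nonfinitely based. By Proposition 5.1, they are not.

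## References

1. S. Burris and H. P. Sankappanavar, *A Course in Universal Algebra*, Springer, New York, 1981.
2. X. Caicedo, Finitely axiomatizable quasivarieties of graphs, *Algebra Universalis* 34 (1995), 314–321.
3. M. Jackson, M. Ren and X. Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, *J. Algebra* 611 (2022), 211–245.
4. S. Lyu, M. Ren and M. Yue, A new limit variety of additively idempotent semirings, arXiv:2604.18588.
5. J. Nešetřil and A. Pultr, On classes of relations and graphs determined by subobjects and factorobjects, *Discrete Math.* 22 (1978), 287–300.
6. M. Ren, M. Jackson, X. Zhao and D. Lei, Flat extensions of groups and limit varieties of additively idempotent semirings, *J. Algebra* 623 (2023), 64–85.
7. X. Shao, M. Ren and Z. Gao, A nonfinitely based additively idempotent semiring that is not strongly nonfinitely based and generates a limit variety, arXiv:2609.09220.
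8. X. Shao and M. Yue, The unique limit subvariety of the max-plus variety and finite basis properties, arXiv:2609.25843.
9. L. Wang, J. Wu and A. Wang, Compatible additions on a six-element commutative semigroup: equational bases and subvariety lattices, arXiv:2609.22667.
10. *The finite basis problem for semirings is hard*, preprint, arXiv:2612.42498.
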